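\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wrap}{wrap}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\writhe}{wr}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{IntroKnot}{Theorem~\ref{knotthm}}
\newtheorem*{IntroLink}{Theorem~\ref{linkthm}}
\newtheorem*{IntroSurface}{Theorem~\ref{surfacethm}}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\usepackage{hyperref}
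\hypersetup{colorlinks=true,allcolors=blue}

\begin{document}
\title{Annular Khovanov homology, satellites, and meridional surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the maximal non-zero annular grading of annular Khovanov homology is supermultiplicative under all satellite operations on annular knots. In particular, a satellite of a knot satisfies the categorified wrapping conjecture whenever its pattern and companion do. We prove the corresponding statement for links, where some components may need to be given a large framing. We also bound the maximal annular grading of any annular link $L$ below by the minimum of $4g(S)+|S\cap L|$ over meridional surfaces $S$. This proves the categorified wrapping conjecture for all links of wrapping number at most five.
\end{abstract}

\section{Introduction}

Khovanov homology~\cite{Kh} is computed from a link diagram, and much work has gone into finding out what it knows about surfaces in the link complement. For a link $L$ in the thickened annulus $A\times I$, Asaeda-Przytycki-Sikora~\cite{APS} defined a version $\AKh(L)$ with an additional annular grading. It categorifies the Kauffman bracket in the solid torus.

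We use coefficients in $\F=\mathbb{Z}/2$ and write $d(L)$ for the largest annular grading in which $\AKh(L)$ is non-zero. The wrapping number $\wrap(L)$ is the least number of points in which $L$ meets a meridional disk. It is clear from the definitions that $d(L)\le\wrap(L)$.

\begin{conj}[The categorified wrapping conjecture]\label{conj}
Every annular link $L$ has $d(L)=\wrap(L)$.
\end{conj}

For any given link, this form of the conjecture follows from the one with complex coefficients and implies the one with integer coefficients. The conjecture is due to Grigsby; see~\cite{Ma} for its history. It weakens the conjecture of Hoste-Przytycki~\cite{HP} that the annular degree of the Kauffman bracket is the wrapping number. Ren~\cite{Ren} recently disproved that conjecture with a knot of wrapping number four whose bracket has annular degree at most two. Ren's knot does satisfy Conjecture~\ref{conj}.

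Several cases of Conjecture~\ref{conj} are known. Grigsby-Ni~\cite{GN} proved it for closures of string links. Daniels-Zhang~\cite{DZ} proved it for links having a diagram with a perfectly wrapped uniform resolution, a class which contains the alternating annular links and is closed under blackboard cabling. For general links, the work of Xie~\cite{X} and Xie-Zhang~\cite{XZ} gives
\begin{equation}\label{XZbound}
d(L)\ge\min_S\bigl(2g(S)+|S\cap L|\bigr),
\end{equation}
where $S$ ranges over meridional surfaces. This settles the conjecture when $\wrap(L)\le3$. Finally, Martin~\cite[Theorem~4.1]{Ma} showed that the conjecture passes from a link to its satellites when every pattern is the closure of an $m$-string link, possibly with extra closed components. We call these \emph{string link patterns}. The proof pulls the $m$ strands apart, so it does not apply to a connected pattern of wrapping number greater than one.

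In this paper we allow arbitrary patterns. Write $K(P)$ for the satellite of a framed annular knot $K$ with pattern $P$, and $K^w$ for its $w$-strand parallel.

\begin{IntroKnot}
For every framed annular knot $K$ and every annular link $P$,
$$d(K(P))=d\bigl(K^{d(P)}\bigr)\ge d(K)\,d(P).$$
In particular, if $K$ and $P$ satisfy the categorified wrapping conjecture, then so does $K(P)$.
\end{IntroKnot}

Taking $K$ to be the core of the annulus shows that the last statement needs its hypothesis on $P$. There is a similar formula when the companion is a link (Theorem~\ref{formula}). It has the following consequence, whose first case contains Martin's theorem.

\begin{IntroLink}
Suppose that the framed annular link $L=K_1\cup\dots\cup K_r$ and the patterns $P_1,\dots,P_r$ satisfy the categorified wrapping conjecture, and that each $P_i$ has wrapping number $m$. Then the satellite $L(P_1,\dots,P_r)$ satisfies the conjecture, with wrapping number $m\cdot\wrap(L)$, in each of the following cases.
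\begin{enumerate}
\item For each $i$, either $K_i$ meets some disk realizing $\wrap(L)$, or $P_i$ is a string link pattern.
\item $m\le2$.
\item The framings of the $K_i$ are all sufficiently positive, or all sufficiently negative.
\end{enumerate}
\end{IntroLink}

To provide companions and patterns for these theorems, we double the coefficient of the genus in~\eqref{XZbound}.

\begin{IntroSurface}
Every annular link $L$ has $d(L)\ge\min_S\bigl(4g(S)+|S\cap L|\bigr)$, where $S$ ranges over meridional surfaces.
\end{IntroSurface}

Let $\wind(L)$ be the sum of the absolute values of the winding numbers of the components of $L$.

\begin{cor}\label{smallcor}
Every annular link has $d(L)\ge\min\{\wrap(L),\,\wind(L)+4\}$. So the categorified wrapping conjecture holds when $\wrap(L)\le\wind(L)+4$, and in particular when $\wrap(L)\le5$. It also holds for every iterated satellite built from knots of this kind.
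\end{cor}

Martin exhibited links for which $d$ is large while the Floer-theoretic gradings stay bounded. Using Ren's knot as a pattern, we can keep $d$ far from the degree of the Kauffman bracket at the same time.

\begin{cor}\label{gapcor}
For every $n\ge1$ there is an annular knot with $d=\wrap=2^{n+2}$ whose Kauffman bracket has annular degree at most $2^{n+1}$ and whose annular instanton homology vanishes above grading $2$.
\end{cor}

We do not prove Conjecture~\ref{conj} in general. The first case left open is wrapping number six with $\wind(L)=0$. We also do not know how to remove the condition on framings from the third case of Theorem~\ref{linkthm}.

The satellite theorems come from a spectral sequence associated to the pattern. We find a class that survives by combining Martin's annular link splitting spectral sequence with the stabilization under full twists studied by Rozansky~\cite{Roz}. Theorem~\ref{surfacethm} uses double branched covers, the approach to Conjecture~\ref{conj} first proposed by Grigsby. Examples of Hedden and Wehrli show that this approach cannot prove the whole conjecture (see~\cite{Ma}). We turn the bound it gives into a bound by surfaces in $A\times I$.

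Section~\ref{Background} fixes conventions and states the results we quote. Section~\ref{SS} constructs the spectral sequence for satellites. Section~\ref{Satellites} proves Theorems~\ref{formula},~\ref{knotthm}, and~\ref{linkthm}. Section~\ref{Surfaces} proves Theorem~\ref{surfacethm} and the two corollaries.

\section{Background}\label{Background}

A \emph{meridional surface} for $L$ is a compact, connected, orientable surface, properly embedded in the solid torus $A\times I$ and transverse to $L$, whose boundary is one meridian.

The annular Khovanov complex of a diagram is generated by complete resolutions in which each circle is labeled $+1$ or $-1$. The annular grading $k$ is the sum of the labels on the essential circles, and $\AKh^k(L)$ is the homology in that grading. The total homology is never zero, it is symmetric under $k\mapsto-k$, and mirroring dualizes it. So $d(L)\ge0$, and $d$ is unchanged by mirroring. The numbers $d(L)$, $\wrap(L)$, and $\wind(L)$ have the same parity. The empty link is allowed and has $d=0$.

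In place of the homological and quantum gradings we use
$$h=\#\{\text{1-resolutions}\}-\tfrac12\#\{\text{crossings}\},\qquad \lambda=\text{the sum of all labels}.$$
The differential raises $h$ by one and lowers $\lambda$ by one. If $\writhe$ is the writhe, then $h+\writhe/2$ is the usual homological grading and $\lambda+\writhe$ is the quantum grading minus the homological grading. Thus $h$ and $\lambda$ are invariants of framed links, and adding a positive kink lowers $(h,\lambda)$ by $(\frac12,1)$.

If $L=K_1\cup\dots\cup K_r$ is framed and $\bP=(P_1,\dots,P_r)$ is a tuple of annular links, then $L(\bP)$ is obtained by placing $P_i$ in a tubular neighborhood of $K_i$ using the framing. For $\bw\in\mathbb{Z}_{\ge0}^r$, the link $L^{\bw}$ consists of $w_i$ parallel copies of each $K_i$. Tuples are compared entrywise, and $\be_i$ is the $i$-th basis vector.

\subsection{The annular link splitting spectral sequence}

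We use the Batson-Seed spectral sequence~\cite{BS} in the annular form due to Martin.

\begin{thm}[{\cite[Theorem~3.1 and Corollary~3.2]{Ma}}]\label{splitting}
If a framed annular link $L$ is partitioned into sublinks $L_1,\dots,L_s$, then in each bigrading $(k,\lambda)$ the dimension of $\AKh(L)$ is at least that of $\AKh(L_1)\otimes\dots\otimes\AKh(L_s)$.
\end{thm}

To obtain this statement, give the sublinks distinct weights in a field extension of $\F$. The grading used in~\cite{BS,Ma} is $\ell=-\lambda-\writhe$. The shift by linking numbers that appears there is the change in writhe under splitting, so there is no shift in $\lambda$.

In particular $d(L)\ge\sum_i d(L_i)$. Hence passing to a sublink cannot increase $d$, and
\begin{equation}\label{parallel}
d(L^{\bj})\le d(L^{\bw})\ \text{ for }\bj\le\bw,\qquad d\bigl(L^{(m,\dots,m)}\bigr)\ge m\,d(L).
\end{equation}

\subsection{The Bar-Natan category of the annulus}

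Consider the graded $\F$-linear category of crossingless diagrams in $A$ and dotted cobordisms in $A\times[0,1]$, modulo isotopy and the local relations of~\cite[Section~11.2]{BN}. These say that a sphere is $0$, a sphere with one dot is $1$, two dots on a component give $0$, and necks may be cut. Let $\mathcal{A}$ be its closure under grading shifts, direct sums, and direct summands. A diagram of an annular link $P$ determines a bounded complex $[P]$ over $\mathcal{A}$, and applying the annular TQFT gives the complex for $\AKh(P)$. We suppress quantum grading shifts in $\mathcal{A}$.

Let $z^j$ be the diagram with $j$ essential circles. By delooping~\cite{BNfast}, every diagram is isomorphic to a sum of copies of some $z^j$. Cutting necks reduces any cobordism to incompressible ones. It follows that the morphisms $z^i\to z^j$ are spanned by the products of $S^1$ with crossingless matchings, with at most one dot on each annulus~\cite{AF,Ru}. Those of degree zero are spanned by the undotted ones. The morphism spaces are finite-dimensional, so $\mathcal{A}$ has the Krull-Schmidt property.

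Over $\F$, a dotted cobordism between annular links induces a map on each $\AKh^k$ which depends only on its isotopy class rel boundary; see~\cite{BN} and the appendix of~\cite{GLW}.

\subsection{Double branched covers}

Suppose $\wind(L)$ is odd. Then the annular axis lifts to a knot $\widetilde B$ in the double branched cover $\Sigma(L)$ of $S^3$. The preimage $\widetilde S$ of a meridional surface $S$ is a connected Seifert surface for $\widetilde B$, and
\begin{equation}\label{RH}
\chi(\widetilde S)=2-4g(S)-|S\cap L|.
\end{equation}
The relative homology class of $\widetilde S$ does not depend on $S$, and we take Alexander gradings with respect to this class.

\begin{thm}[Roberts~\cite{Ro}, Grigsby-Wehrli~\cite{GW1,GW2}]\label{roberts}
If $\wind(L)$ is odd, there is a spectral sequence over $\F$ from the annular Khovanov homology of the mirror of $L$ to $\HFK(\Sigma(L),\widetilde B)\otimes\F^2$, where $\F^2$ lies in Alexander gradings $\pm\frac12$. Up to an overall sign, it identifies the annular grading with twice the Alexander grading.
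\end{thm}

\begin{thm}[{Juh\'asz~\cite[Theorems~1.4 and~1.5]{Ju}}]\label{juhasz}
Let $R$ be a Seifert surface for a knot in a closed, connected, oriented $3$-manifold. If the sutured manifold complementary to $R$ is taut, then the knot Floer homology is non-zero in Alexander grading $g(R)$ with respect to $[R]$.
\end{thm}

Recall that a sutured manifold $(N,\gamma)$ is taut if $N$ is irreducible and $R_\pm$ are incompressible and minimize the Thurston norm in $H_2(N,\gamma)$.

\section{A spectral sequence for satellites}\label{SS}

We first reduce the complex of a pattern until $d(P)$ can be read from its terms.

\begin{lem}\label{minimal}
There are indecomposable objects $T_0,T_1,\dots$ of $\mathcal{A}$ with the following properties.
\begin{enumerate}
\item The object $z^j$ is the direct sum of $T_j$ and of copies of $T_i$ with $i<j$ and $i\equiv j\pmod 2$.
\item For every annular link $P$, the complex $[P]$ is homotopy equivalent to a bounded complex $C(P)$ whose terms are sums of the $T_j$, and in which every component $T_j\to T_j$ of the differential lies in the radical of $\End(T_j)$.
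\item The largest $j$ for which $T_j$ occurs in $C(P)$ is $d(P)$, and every $j$ that occurs has the same parity.
\end{enumerate}
\end{lem}

\begin{proof}
The annular TQFT sends $z^j$ to a space whose top annular grading is $j$ and has dimension one. The action on this line is a homomorphism $\epsilon\colon\End(z^j)\to\F$. It kills every spanning cobordism other than the identity.

Write the identity of $z^j$ as a sum of primitive orthogonal idempotents of degree zero. Exactly one has $\epsilon=1$; let $T_j$ be its image. Each of the others is a sum of undotted non-identity cobordisms, so it factors through a direct sum of objects $z^i$ with $i<j$ and $i\equiv j\pmod 2$. Its image is a summand of that direct sum. Induction and the Krull-Schmidt property give~(1).

The algebra $\End(T_j)$ is local, since its degree zero part is local and the dotted cobordisms span a nilpotent ideal. Its radical is therefore the kernel of $\epsilon$. Decompose the terms of $[P]$ into the $T_j$ and remove invertible components of the differential by Gaussian elimination~\cite{BNfast} until there are none left. This gives~(2).

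Let $w$ be the largest index occurring in $C(P)$ and apply the annular TQFT. The result vanishes above annular grading $w$. In grading $w$ it has one generator for each copy of $T_w$, and the differential vanishes because $\epsilon$ kills the radical. So $w=d(P)$. The statement about parity holds because the number of essential circles has the same parity in all resolutions of $P$.
\end{proof}

Now fix a framed annular link $L=K_1\cup\dots\cup K_r$ and an annular grading $k$. For crossingless diagrams $c_1,\dots,c_r$ in $A$, put
$$\Phi(c_1,\dots,c_r)=\AKh^k\bigl(L(c_1,\dots,c_r)\bigr),$$
graded by $h$. The idea of regarding cabling as a functor on annular diagrams is not new; compare~\cite{GLW,GoW}.

The framing identifies $A$ with a ribbon along each $K_i$. A dotted cobordism in $A\times[0,1]$ therefore gives a dotted cobordism between satellites, and so a map between values of $\Phi$. By isotopy invariance, these maps are well defined and maps in different variables commute. They satisfy the local relations, since each relation can be isotoped into a small ball away from the crossings, where it holds at the chain level. They also preserve $h$: if the ribbons are blackboard framed, the cobordisms are presented by movies with no Reidemeister~I moves. Thus $\Phi$ extends to a functor from $\mathcal{A}^r$ to $h$-graded vector spaces which is linear in each variable. We write $\Phi(z^{\bj})=\AKh^k(L^{\bj})$ and $\Phi(T_{\bj})=\Phi(T_{j_1},\dots,T_{j_r})$. The second is a summand of the first.

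\begin{thm}\label{satSS}
There is a spectral sequence converging to $\AKh^k(L(\bP))$ whose $E_2$ page is the homology of $\Phi(C(P_1),\dots,C(P_r))$. If $a$ is the sum of the homological degrees in the $C(P_i)$, then the differential on $E_s$ changes $(a,h)$ by $(s,1-s)$.
\end{thm}

\begin{proof}
Draw $L(\bP)$ with the crossings of the patterns away from those that come from crossings of $L$. Filter the complex by the number of $1$-resolutions at the crossings of the patterns. The $E_1$ page, with its differential, is $\Phi([P_1],\dots,[P_r])$. Since $\Phi$ is linear in each variable, it preserves homotopy equivalences. So we may replace $[P_i]$ by $C(P_i)$ in computing $E_2$.
\end{proof}

\begin{cor}\label{upper}
If $d(P_i)\le w_i$ for all $i$, then $d(L(\bP))\le d(L^{\bw})$. The number $d(L^{\bw})$ does not depend on the framing of $L$.
\end{cor}

\begin{proof}
For $k>d(L^{\bw})$, inequality~\eqref{parallel} gives $\Phi(T_{\bj})=0$ for all $\bj\le\bw$. So $E_2=0$ by Lemma~\ref{minimal}. The parallel $L^{\bw}$ for one framing is a satellite for any other framing, with patterns that are closed $w_i$-braids. The first statement then gives inequalities in both directions.
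\end{proof}

\section{Satellites and the maximal annular grading}\label{Satellites}

We now ask when the inequality of Corollary~\ref{upper} is an equality. The difficulty comes from components for which the lower terms of the pattern still reach the top annular grading.

\begin{defin}
A component $K_i$ of $L$ is \emph{slack} for $\bw$ if $w_i\ge2$ and $d(L^{\bw-2\be_i})=d(L^{\bw})$.
\end{defin}

\begin{thm}\label{formula}
Let $L$ be a framed annular link, let $\bP$ be any tuple of patterns, and put $w_i=d(P_i)$. If no component is slack for $\bw$, then
$$d(L(\bP))=d(L^{\bw}).$$
In general there is a number $t_0$ such that this equality holds once the framing of every slack component is raised by at least $t_0$, or once every such framing is lowered by at least $t_0$.
\end{thm}

The proof has three parts. We first compare the parallels of $L$ for different framings. We then use link splitting to find a class which persists as the framings grow. Finally we show that a class of lowest homological degree survives in the spectral sequence of Theorem~\ref{satSS}.

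\begin{proof}
Let $k=d(L^{\bw})$. By Corollary~\ref{upper} we need only show that the homology of the satellite is non-zero in annular grading $k$. By mirroring, it suffices to treat raised framings.

Let $\mathcal{S}$ be the set of slack indices and let $\mathcal{J}$ be the set of tuples with $0\le\bj\le\bw$ and $\bj\equiv\bw\pmod 2$. For $\bt\in\mathbb{Z}_{\ge0}^r$ supported on $\mathcal{S}$, let $L_{\bt}$ be $L$ with its framings raised by $\bt$, and let $\Phi_{\bt}$ be the associated functor in annular grading $k$. By~\eqref{parallel} and Corollary~\ref{upper},
\begin{equation}\label{vanish}
\Phi_{\bt}(z^{\bj})=0\quad\text{if $\bj\in\mathcal{J}$ and $j_i<w_i$ for some $i\notin\mathcal{S}$.}
\end{equation}
Steps~1 and~2 are needed only when $\mathcal{S}$ is non-empty. The letter $c$ stands for constants independent of $\bt$.

\emph{Step~1:} Fix a blackboard framed diagram of $L$. For $\bj\in\mathcal{J}$, let $D_{\bt}(\bj)$ be its blackboard $\bj$-cable with $t_i$ positive full twist braids inserted in the $i$-th bundle of strands. Let $G_{\bt}(\bj)$ be the homology of this diagram in annular grading $k$. Grade it by the sum of labels $\lambda'$ and by
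$$h'=\#\{\text{1-resolutions}\}-\tfrac12\#\{\text{crossings outside the inserted twists}\}.$$
Clearly $h'\ge-c$. Adding $t_i$ positive kinks to each strand of the $i$-th bundle gives a diagram of the framed link $L_{\bt}^{\bj}$. A full twist on $j$ strands has $j(j-1)$ crossings, so $\Phi_{\bt}(z^{\bj})\cong G_{\bt}(\bj)$ with
\begin{equation}\label{shift}
h=h'-\tfrac12\sum_i t_ij_i^2,\qquad \lambda=\lambda'-\sum_i t_ij_i.
\end{equation}

For $i\in\mathcal{S}$, resolve one full twist in the $i$-th bundle of $D_{\bt+\be_i}(\bj)$. Its all $0$'s resolution is the identity braid. Projecting to this resolution is a surjective chain map, which induces a map
$$p\colon G_{\bt+\be_i}(\bj)\to G_{\bt}(\bj)$$
preserving $h'$ and $\lambda'$. The kernel of the chain map is filtered by the complexes of the diagrams in which the twist is replaced by one of its other resolutions $e$, with no shift in $\lambda'$.

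The annular closure of such an $e$ has $j_i'\le j_i-2$ essential circles and a bounded number of trivial ones. Let $\bj'$ be $\bj$ with $j_i$ replaced by $j_i'$. After adding the kinks prescribed by $\bt$ to all the bundles, the diagram containing $e$ represents the framed link $L_{\bt}^{\bj'}$ together with those trivial circles. By~\eqref{shift}, its homology in grading $k$ is a sum of copies of $G_{\bt}(\bj')$, each with $\lambda'$ raised by at least
$$t_i(j_i-j_i')-c\ge2t_i-c.$$

We draw two conclusions from the long exact sequence of $p$. First, $G_{\bt}(\bj)$ is supported in $\lambda'\ge-c$. Indeed, by induction on $\sum_i j_i$ the homologies of all the kernels have a common lower bound in $\lambda'$, and $G_{\bt}(\bj)$ is built from these and from $G_{\mathbf{0}}(\bj)$. Second, the homology of the kernel above is consequently supported in $\lambda'\ge2t_i-c$. After enlarging $c$, we find that
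\begin{equation}\label{onto}
p\text{ is surjective in gradings }\lambda'\le2t_i-c.
\end{equation}

\emph{Step~2:} Choose $\bj\in\mathcal{J}$ minimal subject to $d(L^{\bj})=k$. Then $G_{\bt}(\bj')=0$ for all smaller $\bj'\in\mathcal{J}$ and all $\bt$. So for this $\bj$ every map $p$ is an isomorphism, and $G_{\bt}(\bj)\cong G_{\mathbf{0}}(\bj)\ne0$ as graded spaces.

The blackboard framed link $D_{\bt}(\bw)$ is the union of $D_{\bt}(\bj)$ and of $w_i-j_i$ copies of each $K_i$ with its original framing. Apply Theorem~\ref{splitting} to this partition. It gives non-zero homology in annular grading $k+\sum_i(w_i-j_i)d(K_i)$ and in a grading $\lambda'=\lambda_0$ independent of $\bt$. This annular grading must be $k$, because $k=d(L^{\bw})$. Thus $G_{\bt}(\bw)$ is non-zero in grading $\lambda_0$ for every $\bt$.

Choose $s\ge0$ so that~\eqref{onto} applies to $\lambda_0$ whenever $t_i\ge s$. When $t_i=s$ for all $i\in\mathcal{S}$, pick a non-zero homogeneous class in $G_{\bt}(\bw)$ with $\lambda'=\lambda_0$. It lifts through the maps $p$ to all larger $\bt$, with the same value of $h'$. So if all $t_i\ge s$ for $i\in\mathcal{S}$, the lowest degree $h_0$ of $\Phi_{\bt}(z^{\bw})$ satisfies
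$$h_0\le-\tfrac12\sum_i t_iw_i^2+c.$$
On the other hand, let $\bj$ now be any element of $\mathcal{J}$ other than $\bw$. Since $w_i^2-j_i^2\ge4$ whenever $j_i<w_i$, statements~\eqref{vanish} and~\eqref{shift} show that $\Phi_{\bt}(z^{\bj})$ is supported in
$$h\ge-\tfrac12\sum_i t_iw_i^2+2\min_{i\in\mathcal{S}}t_i-c.$$

\emph{Step~3:} Let $b$ be the sum of the homological lengths of the complexes $C(P_i)$, and let $h_0$ be the lowest degree of the non-zero space $\Phi_{\bt}(z^{\bw})$. By Step~2, once all $t_i$ with $i\in\mathcal{S}$ are large,
$$\Phi_{\bt}(T_{\bj})\text{ vanishes in degrees }h\le h_0+b+1\text{ for all }\bj\in\mathcal{J}\setminus\{\bw\}.$$
If $\mathcal{S}$ is empty, this holds for $\bt=\mathbf{0}$ by~\eqref{vanish}. It follows from Lemma~\ref{minimal}(1) that $h_0$ is also the lowest degree of $\Phi_{\bt}(T_{\bw})$.

By Lemma~\ref{minimal}(3), the complex $E=\Phi_{\bt}(C(P_1),\dots,C(P_r))$ is made of terms $\Phi_{\bt}(T_{\bj})$ with $\bj\in\mathcal{J}$, and $\bj=\bw$ occurs. Let $a_0$ be the lowest degree in which it occurs. Terms with $\bj\ne\bw$ have $a\ge a_0-b$, so they lie in total degree $a+h\ge a_0+h_0+2$. Hence everything in $E$ of total degree at most $a_0+h_0+1$ lies in copies of $\Phi_{\bt}(T_{\bw})$, and has $a\ge a_0$ and $h\ge h_0$.

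The radicals of the algebras $\End(T_{w_i})$ are nilpotent. Their actions on $\Phi_{\bt}(T_{\bw})$ preserve $h$ and commute for different $i$. So some non-zero vector $v$ of degree $h_0$ is killed by all of them. Place $v$ in a copy of $\Phi_{\bt}(T_{\bw})$ in degree $a_0$. It is a cycle of $E$ by Lemma~\ref{minimal}(2). For $s\ge2$, the differential on $E_s$ sends it to bidegree $(a_0+s,h_0+1-s)$, where $E$ vanishes. It is not a boundary on any page, since $E$ has nothing in lower total degree. So $v$ survives, and $\AKh^k(L_{\bt}(\bP))\ne0$.
\end{proof}

\begin{thm}\label{knotthm}
For every framed annular knot $K$ and every annular link $P$,
$$d(K(P))=d\bigl(K^{d(P)}\bigr)\ge d(K)\,d(P).$$
In particular, if $K$ and $P$ satisfy the categorified wrapping conjecture, then so does $K(P)$.
\end{thm}

\begin{proof}
If $d(K)=0$, then $K$ misses a meridional disk by~\eqref{XZbound}, and all three quantities are zero. If $d(K)>0$, then $d(K^w)\ge d(K^{w-2})+2d(K)$ for $w\ge2$ by Theorem~\ref{splitting}. So $K$ is not slack, and Theorem~\ref{formula} and~\eqref{parallel} give the formula. The last statement follows because $\wrap(K(P))\le\wrap(K)\wrap(P)$.
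\end{proof}

\begin{thm}\label{linkthm}
Suppose that the framed annular link $L=K_1\cup\dots\cup K_r$ and the patterns $P_1,\dots,P_r$ satisfy the categorified wrapping conjecture, and that each $P_i$ has wrapping number $m$. Then the satellite $L(P_1,\dots,P_r)$ satisfies the conjecture, with wrapping number $m\cdot\wrap(L)$, in each of the following cases.
\begin{enumerate}
\item For each $i$, either $K_i$ meets some disk realizing $\wrap(L)$, or $P_i$ is a string link pattern.
\item $m\le2$.
\item The framings of the $K_i$ are all sufficiently positive, or all sufficiently negative.
\end{enumerate}
\end{thm}

\begin{proof}
Put $n=\wrap(L)$ and $\bw=(m,\dots,m)$. Both $L(\bP)$ and $L^{\bw}$ have wrapping number at most $mn$. So $d(L^{\bw})=mn$ by~\eqref{parallel}, and it suffices to show that $d(L(\bP))\ge mn$.

The proof of Theorem~\ref{formula} uses only that $\mathcal{S}$ contains the slack indices. Taking $\mathcal{S}=\{1,\dots,r\}$ gives the third case.

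For the first two cases, choose $\bj\le\bw$ minimal subject to $\bj\equiv\bw\pmod 2$ and $d(L^{\bj})=mn$. No component is slack for $\bj$. We claim that each $P_i$ has a sublink $P_i'$ with $d(P_i')=j_i$. If $K_i$ meets a disk realizing $\wrap(L)$, then $j_i=m$, since otherwise that disk would meet $L^{\bj}$ in fewer than $mn$ points. Then we take $P_i'=P_i$. If $P_i$ is a string link pattern, we take the closure of $j_i$ of its strings. This has wrapping number $j_i$ and $j_i$ components of winding number one, so it has $d=j_i$ by Theorem~\ref{splitting}. If $m\le2$, then $j_i$ is $m$ or $0$, and we take $P_i$ or the empty link. Now Theorems~\ref{splitting} and~\ref{formula} give $d(L(\bP))\ge d(L(\bP'))=d(L^{\bj})=mn$.
\end{proof}

\begin{rem}
Theorem~\ref{linkthm} holds over every field, including the field $\mathbb{C}$ used in~\cite{Ma}. Characteristic two entered only to avoid signs in the definition of $\Phi$ on $\mathcal{A}$. When $d(P_i)=\wrap(P_i)=w_i$, we can instead write $P_i$ as the closure of a $(w_i,w_i)$-tangle and let $C(P_i)$ be the Bar-Natan complex of that tangle after delooping and Gaussian elimination. The identity tangle occurs in it because $\AKh^{w_i}(P_i)\ne0$. The maps between its copies lie in the nilpotent ideal generated by dots, and every other term closes up to at most $w_i-2$ essential circles. Inserting these complexes in a diagram of $L^{\bw}$ gives the spectral sequence directly, and the proofs go through with the identity tangle in place of $T_{w_i}$.
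\end{rem}

\section{Meridional surfaces and the maximal annular grading}\label{Surfaces}

Let $\mu(L)$ be the minimum of $4g(S)+|S\cap L|$ over meridional surfaces. The main point of this section is that a minimizing surface lifts to a Seifert surface with taut complement. This is an equivariant minimal genus statement of the kind proved for periodic knots by Edmonds~\cite{Ed}. We give a direct argument by cut and paste.

\begin{thm}\label{surfacethm}
Every annular link $L$ has $d(L)\ge\min_S\bigl(4g(S)+|S\cap L|\bigr)$, where $S$ ranges over meridional surfaces.
\end{thm}

\begin{proof}
\emph{Step~1:} We reduce to the case where $\wind(L)$ is odd and the exterior $M$ of $\widetilde B$ is irreducible. Adding an essential circle disjoint from a diagram of $L$ raises $d$ by exactly one and $\mu$ by at least one. So we may assume that $\wind(L)$ is odd. Then $M$ is a double cover of $A\times I$ branched along $L$. Let $\tau$ be the covering involution.

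Suppose $M$ is reducible. By the equivariant sphere theorem~\cite{KT,Du}, it contains a sphere which bounds no ball and which is either disjoint from its image under $\tau$, or invariant and transverse to the fixed set. The solid torus contains no projective plane, so this sphere projects to a sphere meeting $L$ in zero or two points. The projection bounds a ball. Let $L'$ be obtained by deleting the part of $L$ in the ball in the first case, and by replacing it with a trivial arc in the second.

Then $M$ is the connected sum of the corresponding manifold for $L'$ with a closed manifold other than $S^3$. We have $\mu(L)\le\mu(L')$, since a meridional surface for $L'$ can be moved off the ball. We also have $d(L)\ge d(L')$. In the first case this is because $L'$ is a sublink of $L$. In the second, $L$ is a satellite of $L'$ with patterns of wrapping number one. These have $d=1$ by parity, so Theorem~\ref{formula} applies with no slack components. By induction on the number of prime summands, we may assume that $M$ is irreducible.

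Since $d(L)$ is odd, we may also assume that $\mu(L)\ge3$. Let $S$ realize $\mu(L)$ and let $(N,\gamma)$ be $M$ cut along $\widetilde S$. It is irreducible, because a ball in $M$ whose boundary misses $\widetilde S$ is disjoint from $\widetilde S$. The involution preserves each of the two copies $R_\pm$ of $\widetilde S$, and it rotates the annulus $\gamma$ by half a turn.

\emph{Step~2:} Call a properly embedded surface $F\subset N$ \emph{dividing} if $\partial F$ is a single core curve of $\gamma$ and $F$ is the frontier of a compact submanifold $X$ which contains $R_+$ and misses $R_-$. A sphere component of $F$ can always be removed, by exchanging $X$ with its complement inside the ball that the sphere bounds. Among dividing surfaces without sphere components, choose $F$ to maximize $\chi$ and then to have as few components as possible.

This surface is incompressible. Compressing it would give a dividing surface with larger $\chi$. That surface could have a sphere component only if we had compressed a torus, and removing the sphere would then leave the original $\chi$ with fewer components.

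Isotope $F$ so that it is transverse to the fixed set and to $\tau F$, and so that $\partial F$ meets $\tau\partial F$ in two points. At a fixed point, this only requires $F$ to be neither tangent nor perpendicular to the fixed set. Then $F\cap\tau F$ consists of one arc and some circles. Among all choices made so far, take one with the fewest circles.

We claim that none of these circles bounds a disk in $F$ or in $\tau F$. Otherwise, by symmetry, there is a disk $\Delta\subset F$ with $\Delta\cap\tau F=\partial\Delta$. The disk $\tau\Delta$ meets $F$ only along its boundary, which bounds a disk $\Delta'\subset F$ by incompressibility. The sphere $\Delta'\cup\tau\Delta$ bounds a ball, so
$$F'=(F\setminus\Delta')\cup\tau\Delta$$
is a dividing surface homeomorphic to $F$. Push its subdisk $\tau\Delta$ off $\tau F$, toward the side from which $F\setminus\Delta'$ approaches $\partial\Delta'$. The pushed disk misses $\tau F$, and it also misses its own image under $\tau$. The latter is clear if $\partial\Delta\ne\tau\partial\Delta$, since then $\Delta$ and $\tau\Delta$ are disjoint. If $\partial\Delta=\tau\partial\Delta$, then near this circle $F'$ and $\tau F'$ lie in opposite quadrants of the complement of $F\cup\tau F$. In either case we have removed the circle $\partial\Delta$ and created no new intersections. This contradiction proves the claim.

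\emph{Step~3:} Let $F_1$ and $F_2$ be the frontiers of $X\cap\tau X$ and $X\cup\tau X$, with corners rounded equivariantly. They are $\tau$-invariant dividing surfaces. Since $\tau$ preserves their sides, they are transverse to the fixed set. Together they are obtained by cutting $F$ and $\tau F$ along $F\cap\tau F$ and regluing, so
$$\chi(F_1)+\chi(F_2)=2\chi(F).$$
Neither has a sphere component. Such a component would miss the arc of intersection, which reaches $\gamma$, and it would not be a component of $F$ or $\tau F$. It would therefore contain a disk of the kind excluded in Step~2.

The component of $F_i/\tau$ with non-empty boundary is a meridional surface $S_i$. The components of $F_i$ other than $\widetilde S_i$ are closed and have $\chi\le0$. By~\eqref{RH} and the choice of $S$, we get $\chi(F_i)\le\chi(\widetilde S_i)\le\chi(\widetilde S)$. Hence $\chi(F)\le\chi(\widetilde S)$.

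So push-offs of $R_\pm$ are connected dividing surfaces of maximal $\chi$, and they are incompressible by Step~2. To see that they minimize the norm, let $Z$ be an oriented surface with boundary in $\gamma$ which represents their class in $H_2(N,\gamma)$. Cap off its inessential boundary circles, join adjacent oppositely oriented boundary circles by annuli, and discard spheres. This does not increase the norm, and it leaves one boundary circle. Since $Z$ is homologous to a push-off of $R_+$, there is a locally constant integer function on $N\setminus Z$ which is $0$ on $R_-$, is $1$ on $R_+$, and increases by one across $Z$. The frontier of the set where this function is positive is a dividing surface made of components of $Z$. So the norm of $Z$ is at least $-\chi(\widetilde S)$, and $(N,\gamma)$ is taut.

By Theorem~\ref{juhasz}, $\HFK(\Sigma(L),\widetilde B)$ is non-zero in Alexander grading $g(\widetilde S)$. Theorem~\ref{roberts} and~\eqref{RH} then give $d(L)\ge2g(\widetilde S)+1=\mu(L)$.
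\end{proof}

\begin{proof}[Proof of Corollary~\ref{smallcor}]
A meridional disk meets $L$ in at least $\wrap(L)$ points. A meridional surface of positive genus has $4g(S)+|S\cap L|\ge4+\wind(L)$. This gives the inequality. If $\wrap(L)\le5$, then the even number $\wrap(L)-\wind(L)$ is at most $4$. The last statement follows from Theorem~\ref{knotthm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gapcor}]
Let $W_1$ be the Whitehead pattern, let $W_{n+1}=W_n(W_1)$, and let $R$ be Ren's knot~\cite[Theorem~1.2]{Ren}. Corollary~\ref{smallcor} gives $d(W_1)=\wrap(W_1)=2$ and $d(R)=\wrap(R)=4$. By Theorem~\ref{knotthm}, the knot $W_n(R)$ has $d=\wrap=2^{n+2}$.

The bracket of $R$ has annular degree at most two. So the bracket of $W_n(R)$ is a linear combination of brackets of parallels of $W_n$ with at most two strands, and its annular degree is at most $2^{n+1}$. Finally, $W_n(R)$ lies in a tubular neighborhood of $W_1$, and so it misses a meridional surface of genus one. The top grading of annular instanton homology is the right-hand side of~\eqref{XZbound} by~\cite{XZ}, and here this is at most $2$.
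\end{proof}

\end{document}
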